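\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\res}{res}

\title{A Short Proof of the Bethe Ansatz\\ for the Ruijsenaars Model of $BC_1$-Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chalykh's theorem on the Bethe eigenfunctions of the
elliptic Ruijsenaars operator $L$ of type $BC_1$ with eight integer coupling
constants. The Bethe equations determine the Casorati determinant of $\psi(z)$
and $\psi(-z)$ up to a constant factor, and the resulting formula shows at once
that $L\psi/\psi$ is even. The only tools are Liouville's theorem and the
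standard properties of the $\sigma$-function.

\medskip\noindent
\emph{Key words:} difference Heun operator; Bethe ansatz; Casorati determinant.

\noindent
\emph{Mathematics Subject Classification:} 33E30; 81U15.
\end{abstract}

\section{Introduction}

For two particles, the elliptic Ruijsenaars model \cite{R} is governed by the
difference Lam\'e operator
\[
\frac{\sigma(z-2\gamma m)}{\sigma(z)}T^{2\gamma}
+\frac{\sigma(z+2\gamma m)}{\sigma(z)}T^{-2\gamma},
\qquad (T^{h}f)(z)=f(z+h).
\]
Its Bloch eigenfunctions for integer $m$ were found by Krichever--Zabrodin
\cite{KZ} and Felder--Varchenko \cite{FV1,FV2}. The $BC_1$ counterpart of this
operator, which goes back to van Diejen \cite{vD}, is
\begin{gather}
L=a(z)T^{2\gamma}+b(z)T^{-2\gamma}+c(z),\label{L}\\
a(z)=\prod_{p=0}^3
\frac{\sigma_p(z-\mu_p)\,\sigma_p(z+\gamma-\mu'_p)}{\sigma_p(z)\,\sigma_p(z+\gamma)},
\qquad b(z)=a(-z),\label{a}
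\end{gather}
where $c(z)$ is the elliptic function \eqref{c} below. Chalykh \cite{Ch}
considered the integer couplings
\begin{equation}\label{int}
\mu_p=2\gamma m_p,\qquad \mu'_p=2\gamma m'_p,\qquad m_p,m'_p\in\Z_{\ge0},
\qquad m:=\sum_{p=0}^3(m_p+m'_p).
\end{equation}
He proved that a theta function $\psi$ of order $m$ is an eigenfunction of $L$
if it obeys $m$ reflection conditions, the Bethe equations, and no two of its
zeros are opposite. For the difference Lam\'e operator, such conditions had been
derived from the eigenvalue equation by Zabrodin \cite{Z}.

The proof in \cite{Ch}, the only one known to us, has two main parts. The first
shows that $L$ preserves the space of entire functions obeying all the
reflection conditions; it relies on two lemmas from \cite{Ch0}. The second shows
that the ratio of two theta functions from this space with the same multipliers
is even. This takes a degree count, and a further argument with generic linear
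combinations when the functions vanish at some of the reflection points.

In this paper we replace both parts by one identity. We write
$a(z)=\phi(z-\gamma)/\phi(z+\gamma)$ with an explicit product $\phi$, and read
off from the Bethe equations that
\[
\psi(z+\gamma)\psi(-z+\gamma)-\psi(z-\gamma)\psi(-z-\gamma)
=\mathrm{const}\cdot\phi(z)\phi(-z).
\]
It follows in two lines that $L\psi/\psi$ is even. We never need to know that
$L\psi$ satisfies the Bethe equations, and zeros of $\psi$ at the reflection
points need no special treatment. From \cite{Ch} we retain the half-period
symmetry of $L$, the cancellation of residues in $L\psi$, and the closing
observation that evenness forces $L\psi/\psi$ to be constant.

The link between Bethe equations and Wronskians is well known, see e.g.\
\cite{KLWZ,TV}. Closest to our identity is a formula in \cite[Section~2]{Z},
which factorizes the Wronskian of two operator-valued solutions of the
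difference Lam\'e equation. There the equation is known beforehand. Here the
product formula comes first and the equation is deduced from it. No result of
these papers is used in the proof.

\section{The Ruijsenaars operator}

\subsection{Preliminaries}

Our notation agrees with \cite{Ch}. Let $\Gamma=\Z\omega_1+\Z\omega_2$, and let
$\sigma$, $\zeta$, $\wp$ be the Weierstrass functions of the lattice $2\Gamma$.
Put $\omega_0=\eta_0=0$, $\omega_3=-\omega_1-\omega_2$, $\sigma_0=\sigma$, and
\[
\eta_p=\zeta(\omega_p),\qquad
\sigma_p(z)=e^{-\eta_pz}\sigma(z+\omega_p)/\sigma(\omega_p)\qquad(p=1,2,3).
\]
Addition of $\omega_s$ permutes the half-periods modulo $2\Gamma$ by the
involution $\pi_s$, where
\[
\pi_0=\mathrm{id},\qquad \pi_1=(01)(23),\qquad \pi_2=(02)(13),\qquad
\pi_3=(03)(12).
\]
We use the following classical facts, see \cite[Chapter~XX]{WW}. The function
$\sigma_p$ is entire, its zeros are simple, and they form the set
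$\omega_p+2\Gamma$. The function $\sigma_0$ is odd with $\sigma_0'(0)=1$, the
other three are even, and $\sigma(2z)=2\prod_p\sigma_p(z)$. Moreover,
\begin{align}
\sigma_p(z+2\omega_s)&=\varepsilon_{ps}\,e^{2\eta_s(z+\omega_s)}\sigma_p(z),
\label{full}\\
\sigma_p(z\pm\omega_s)&=C^\pm_{ps}\,e^{\pm\eta_sz}\sigma_{\pi_s(p)}(z),
\label{half}
\end{align}
with signs $\varepsilon_{ps}$ and nonzero constants $C^\pm_{ps}$ whose values
will not matter.

Throughout we assume \eqref{int} and, as in \cite{Ch}, that the step is
irrational: $\gamma\notin\Q\omega_1+\Q\omega_2$. Thus the points
$\omega_s+n\gamma$ with $0\le s\le3$, $n\in\Z$ are distinct modulo $2\Gamma$.

\subsection{Coefficients of $L$}

With $\zeta_s=\sigma_s'/\sigma_s$, the last coefficient in \eqref{L} is the even
elliptic function
\begin{equation}\label{c}
c(z)=\sum_{s=0}^3c_s\bigl(\zeta_s(z+\gamma)-\zeta_s(z-\gamma)\bigr),\qquad
c_s=\frac{2}{\sigma(2\gamma)}\prod_{p=0}^3
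\sigma_p(\gamma+\mu_{\pi_s(p)})\,\sigma_p(\mu'_{\pi_s(p)}).
\end{equation}
(The sign of $c_s$ is misprinted in \cite{Ch}; see Remark~\ref{sign}.) Next, put
\[
X_s=\{(2j-1)\gamma:1\le j\le m_s\}\cup\{(2j-2)\gamma:1\le j\le m'_s\},\qquad
\phi(z)=\prod_{s=0}^3\prod_{x\in X_s}\sigma_s(z-x).
\]
The product $\phi$ has $m$ factors; it is an analogue of the gauge factor used
in \cite{FV2,Z}. Telescoping along the two progressions in each $X_s$ gives
\begin{equation}\label{tel}
a(z)=\frac{\phi(z-\gamma)}{\phi(z+\gamma)},\qquad
b(z)=\frac{\phi(-z-\gamma)}{\phi(-z+\gamma)}.
\end{equation}

\subsection{Shifts by half-periods}

Let $a_s$ be the function \eqref{a} with $\mu_p$, $\mu'_p$ replaced by
$\mu_{\pi_s(p)}$, $\mu'_{\pi_s(p)}$. By \eqref{half},
\begin{equation}\label{ash}
a(\omega_s+x)=e^{-2\gamma m\eta_s}a_s(x),\qquad
b(\omega_s+x)=e^{2\gamma m\eta_s}a_s(-x).
\end{equation}
The denominator of $a_s(x)$ equals $\frac14\sigma(2x)\sigma(2x+2\gamma)$. Hence
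$a_s$ is regular at $x=\gamma$ and has at most simple poles at $x=-\gamma$ and
$x=0$, with residues
\begin{equation}\label{res}
\res_{x=-\gamma}a_s=-c_s,\qquad \res_{x=0}a_s=:r_s.
\end{equation}
Here $c_s$ contains the factor $\sigma(\mu'_s)$ and $r_s$ contains the factor
$\sigma(\mu_s)$. So $c_s=0$ if $m'_s=0$, and $r_s=0$ if $m_s=0$.

\section{Bethe ansatz}

For $t_1,\dots,t_m,k\in\C$ let
\begin{equation}\label{psi}
\psi(z)=e^{kz}\prod_{i=1}^m\sigma(z+t_i).
\end{equation}
The Bethe equations of \cite{Ch} are, for $s=0,\dots,3$,
\begin{equation}\label{bethe}
\begin{aligned}
\psi(\omega_s+2j\gamma)&=e^{4j\gamma m\eta_s}\psi(\omega_s-2j\gamma)
&&(1\le j\le m_s),\\
\psi(\omega_s+(2j-1)\gamma)&=e^{(4j-2)\gamma m\eta_s}\psi(\omega_s-(2j-1)\gamma)
&&(1\le j\le m'_s).
\end{aligned}
\end{equation}

\begin{theorem}[Chalykh]\label{main}
If \eqref{bethe} holds and $t_i+t_j\notin2\Gamma$ whenever $i\ne j$, then
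$L\psi$ is a constant multiple of $\psi$.
\end{theorem}

To remove the exponentials from \eqref{bethe}, put
$\psi_s(x)=e^{kx}\prod_i\sigma_s(x+t_i)$. By \eqref{half},
\begin{equation}\label{psh}
\psi(x\pm\omega_s)=K_s^\pm e^{\pm m\eta_sx}\psi_s(x)
\end{equation}
with nonzero constants $K_s^\pm$. The Bethe equations therefore say that
\begin{equation}\label{refl}
\psi_s(y)=\psi_s(-y)
\end{equation}
for $y=2j\gamma$ $(1\le j\le m_s)$ and $y=(2j-1)\gamma$ $(1\le j\le m'_s)$. Of
course, \eqref{refl} then holds also for the negatives of these values and for
$y=0$.

\subsection{Casorati determinant}

The proof rests on the evaluation of
\[
W(z)=\psi(z+\gamma)\psi(-z+\gamma)-\psi(z-\gamma)\psi(-z-\gamma).
\]

\begin{lemma}\label{cas}
If \eqref{bethe} holds, then $W(z)=C\phi(z)\phi(-z)$ for a constant $C$,
possibly zero.
\end{lemma}

\begin{proof}
Both terms of $W$, as well as $\phi(z)\phi(-z)$, are constant multiples of
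products of $m$ factors of the form $\sigma_p(z+u)\sigma_p(z-u)$. By
\eqref{full}, the multipliers of such a factor do not depend on $p$ or $u$. So
$W(z)/(\phi(z)\phi(-z))$ is elliptic, and it suffices to show that it has no
poles.

Modulo $2\Gamma$, the zeros of $\phi(z)\phi(-z)$ are the points $\omega_s\pm x$
with $x\in X_s$. They are simple for $x\ne0$ and double for $x=0$. By
\eqref{psh},
\[
W(\omega_s+x)=K_s^+K_s^-e^{2m\eta_sx}
\bigl[\psi_s(x+\gamma)\psi_s(-x+\gamma)-\psi_s(-x-\gamma)\psi_s(x-\gamma)\bigr].
\]
The bracket vanishes for $x\in X_s$, because \eqref{refl} then holds for both
$y=x+\gamma$ and $y=x-\gamma$. Being even in $x$, it also vanishes at $-x$, and
to order at least two if $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $E=L\psi/\psi$. By \eqref{full}, the shift $z\mapsto z+2\omega_s$ multiplies
$\psi(z\pm2\gamma)/\psi(z)$ by $e^{\pm4\gamma m\eta_s}$, and it multiplies $a$
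and $b$ by the respective inverses. Hence $E$ is elliptic.

\smallskip
\emph{The function $E$ is even.} Since $b(z)=a(-z)$ and $c$ is even,
\[
\psi(z)\psi(-z)\bigl(E(z)-E(-z)\bigr)=a(z)W(z+\gamma)-b(z)W(z-\gamma).
\]
By Lemma~\ref{cas} and \eqref{tel}, both products on the right equal
$C\phi(z-\gamma)\phi(-z-\gamma)$.

\smallskip
\emph{The function $L\psi=E\psi$ is entire.} Its set of poles is
$2\Gamma$-invariant, so we only need to examine the points $\omega_s$ and
$\omega_s\pm\gamma$, where $a$, $b$, $c$ may be singular. By \eqref{ash} and
\eqref{psh},
\[
(L\psi)(\omega_s+x)=K_s^+e^{m\eta_sx}
\bigl[a_s(x)\psi_s(x+2\gamma)+a_s(-x)\psi_s(x-2\gamma)+c(\omega_s+x)\psi_s(x)\bigr].
\]
By \eqref{c} and \eqref{res}, the bracket has at most simple poles at
$x=0,\pm\gamma$, with residues
\[
r_s\bigl(\psi_s(2\gamma)-\psi_s(-2\gamma)\bigr)\quad\text{at }x=0,\qquad
c_s\bigl(\psi_s(-\gamma)-\psi_s(\gamma)\bigr)\quad\text{at }x=\pm\gamma.
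\]
The first is zero, by \eqref{refl} if $m_s>0$ and because $r_s=0$ otherwise. The
second is zero, by \eqref{refl} if $m'_s>0$ and because $c_s=0$ otherwise.

\smallskip
\emph{The function $E$ is constant.} If not, it has a pole $z_0$. As $E$ is even
and elliptic, either $-z_0$ is a second pole, distinct from $z_0$ modulo
$2\Gamma$, or $E(z_0+x)=E(z_0-x)$ and the pole is at least double. Since $E\psi$
is entire, in both cases two different factors of \eqref{psi} vanish at $z_0$
and $-z_0$ respectively. This gives $t_i+t_j\in2\Gamma$ with $i\ne j$, which was
excluded.
\end{proof}

\begin{remark}\label{sign}
In \cite{Ch} the constants $c_s$ are printed with the opposite sign. The proof
there requires $\res_{z=-\gamma}(a+c)=0$, which by \eqref{res} dictates the sign
in \eqref{c}; cf.\ also \cite[Section~3]{NRY}. With the printed sign the
statement would fail. Indeed, let $m=m'_0=1$, take
$t_1\notin\pm\gamma+2\Gamma$, and choose $k$ so that
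$\psi(\gamma)=\psi(-\gamma)$. Then $L\psi$ would have the residue
$-2\sigma(2\gamma)\psi(\gamma)\ne0$ at $z=-\gamma$.
\end{remark}

\begin{remark}
Of the irrationality of $\gamma$ we used only that $n\gamma\notin\Gamma$ for
$1\le n\le4M-2$, where $M=\max_p\{1,m_p,m'_p\}$. Some restriction on $\gamma$ is
necessary. Let $m=m_0=2$ and $2\gamma=\omega_1$, and for given $t_1$, $t_2$
choose $k$ so that $\psi(z+\omega_1)=e^{4\eta_1z}\psi(z-\omega_1)$. Then
\eqref{bethe} holds, but $L\psi=-2e^{-2\eta_1(z-\omega_1)}\psi(z+\omega_1)$,
whose zeros differ from those of $\psi$ for generic $t_1$, $t_2$.
\end{remark}

\subsection{Continuous limit}

The ordinary Wronskian gives in the same way the differential version of
Theorem~\ref{main}, also stated in \cite{Ch}. For $g_p\in\Z_{\ge0}$ put
\[
H=-\frac{d^2}{dz^2}+\sum_{p=0}^3g_p(g_p+1)\wp(z+\omega_p),\qquad
w(z)=\prod_{p=0}^3\sigma_p(z)^{g_p},
\]
and define $\psi$, $\psi_s$ as above with $m=\sum_pg_p$.

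\begin{theorem}[Chalykh]
If $\psi_s^{(2j-1)}(0)=0$ for $0\le s\le3$, $1\le j\le g_s$, and
$t_i+t_j\notin2\Gamma$ whenever $i\ne j$, then $f=\psi/w$ is an eigenfunction
of $H$.
\end{theorem}

\begin{proof}
By \eqref{full}, $f$ has constant multipliers, so $E=Hf/f$ and the Wronskian $V$
of $f(z)$ and $f(-z)$ are elliptic. By \eqref{half} and the hypothesis, both
$f(x\pm\omega_s)$ are constant multiples of $x^{-g_s}u(x)$, where $u$ is regular
at $0$ and its odd part is $O(x^{2g_s+1})$. Therefore $V(\omega_s+x)$ is a
constant multiple of $x^{-2g_s}$ times the Wronskian of the even and odd parts
of $u$, and it is regular at $x=0$. Thus $V$ is constant. The equation $V'=0$
says that $f''/f$ is even, so $E$ is even.

Next, $(Hf)(\omega_s+x)$ is a constant multiple of
$x^{-g_s}\bigl(2g_su'(x)/x+O(1)\bigr)$, and $g_su'(0)=0$. Hence $E\psi=wHf$ is
entire. The last step in the proof of Theorem~\ref{main} now shows that $E$ is
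constant.
\end{proof}

\end{document}
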